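# Genus and gonality of triangular modular curves of arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duque-Rosero and Voight proved that there are finitely many Borel-type triangular modular curves of given genus and admissible prime level. They conjectured the same for all admissible congruence subgroups. We prove the conjecture in every genus $g\ge1$, with a linear bound on the index that is uniform over all triangle groups. We disprove it in genus $0$ and describe the shape of the counterexamples. Away from an explicit class of primes, we also prove a uniform, almost linear lower bound for the gonality.

## 1. Introduction

We use the definitions of [DV]. Let $\Delta=\Delta(a,b,c)\subset \mathrm{PSL}_2(\mathbb R)$ be a hyperbolic triangle group, with $a,b,c\in\mathbb Z_{\ge2}\cup\{\infty\}$. Let $\Delta^{(2)}$ be the subgroup generated by squares. Put $\lambda_s=2\cos(2\pi/s)$ and
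$$F=\mathbb Q(\lambda_{2a},\lambda_{2b},\lambda_{2c}),\qquad E=\mathbb Q(\lambda_a,\lambda_b,\lambda_c,\lambda_{2a}\lambda_{2b}\lambda_{2c}).$$
Then $\mathcal O=\mathbb Z_F\langle\Delta\rangle$ and $\Lambda=\mathbb Z_E\langle\Delta^{(2)}\rangle$ are quaternion orders. For a nonzero ideal $\mathfrak N\subset\mathbb Z_E$, put
$$\Gamma(\mathfrak N)=\{\delta\in\Delta:\delta\equiv\pm1 \bmod \mathfrak N\mathcal O\}.$$

A group $\Gamma$ with $\Gamma(\mathfrak N)\subset\Gamma\subset\Delta$ defines a *triangular modular curve* $X_\Gamma$, with a Belyi map $X_\Gamma\to\mathbb P^1$ of degree $[\Delta:\Gamma]$. Different triples can give the same map. Unless stated otherwise, we count these curves up to isomorphism as covers of $\mathbb P^1$.

Call $\mathfrak N$ *good* if it is coprime to the discriminant of $\Lambda$. It is *admissible* in the sense of [DV] if, in addition, it is coprime to the discriminant of $F/E$ and the standard generators of $\Delta$ have orders $a,b,c$ in $\mathrm{PGL}_2(\mathbb Z_E/\mathfrak N)$.

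### Previous results

Duque-Rosero and Voight [DV] proved that only finitely many curves $X_0(a,b,c;\mathfrak p)$ and $X_1(a,b,c;\mathfrak p)$, with $\mathfrak p$ an admissible prime, have a given genus. They enumerated those of genus at most $2$. Duque-Rosero's thesis [D] treats finiteness and enumeration for Borel-type curves more generally. To my knowledge, the following has remained open.

**Conjecture** [DV, §1]. For every $g\ge0$ there are only finitely many admissible triangular modular curves of genus $g$.

For $\mathrm{PSL}_2(\mathbb Z)$, finiteness is due to Dennin and Thompson, with explicit bounds by Cox–Parry. Zograf and Abramovich [A] obtained linear genus and gonality bounds for arithmetic groups, but only finitely many triangle groups are arithmetic. For one fixed group, gonality growth is known at prime level [EHK] and in $\ell$-adic towers [CT]. Uniform expansion results for finite simple groups, such as [BB], concern prime level. Clark and Voight [CV] describe the image of $\Delta$ at composite levels coprime to $6abc$.

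### New results

Call a good prime $\mathfrak p$ *polyhedral* if its residue characteristic $p$ is at least $7$, $p$ divides a finite member of $\{a,b,c\}$, and the projective image of $\Delta$ modulo $\mathfrak p$ is $A_4$, $S_4$ or $A_5$. Such a prime is not admissible, but its powers can be.

**Theorem A.** There is an absolute constant $C$ with the following property. Let $(a,b,c)$ be any hyperbolic triple, let $\mathfrak N$ be good, and let $\Gamma\supset\Gamma(\mathfrak N)$ have index $d$ and genus $g$. Then at least one of the following holds.

1. $d\le C(g+1)$.
2. $g=0$, the level $\mathfrak N$ has a polyhedral prime factor of residue characteristic $p$, and in a suitable coordinate the Belyi map is $\varphi\circ\psi$. Here $\deg\varphi\le C$, and $\psi$ is $z^p$ or the Chebyshev polynomial of degree $p$.

Neither the second alternative nor the goodness hypothesis can be removed.

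**Theorem B.**

1. Let $p\ge7$ be prime, let $(a,b,c)=(3,3,2p)$, and let $\mathfrak p$ be the prime of $E$ above $p$. Then $\mathfrak p^2$ is admissible, and there is a subgroup of level $\mathfrak p^2$, genus $0$ and index $12p$. Its Belyi map is
$$z\longmapsto\frac{(z^{4p}+2\sqrt{-3}\,z^{2p}+1)^3}{12\sqrt{-3}\,z^{2p}(z^{4p}-1)^2}.$$
2. For every $g\ge0$ and all large $j$, the group $\Delta(2,6,5^j)$ has a subgroup of genus $g$ and index $6\cdot5^j$ containing $\Gamma(3\mathbb Z_E)$.

Write $\operatorname{gon}$ for gonality over $\mathbb C$. Trivially $\operatorname{gon}X_\Gamma\le[\Delta:\Gamma]$.

**Theorem C.** For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that
$$\operatorname{gon}X_\Gamma\ge c_\varepsilon[\Delta:\Gamma]^{1-\varepsilon}$$
for all hyperbolic triples, all good $\mathfrak N$ with no polyhedral prime factor, and all $\Gamma\supset\Gamma(\mathfrak N)$.

**Corollary D.**

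1. The conjecture is true for every $g\ge1$ and false for $g=0$.
2. For each $n$, there are only finitely many quadruples $(a,b,c,\Gamma)$ such that $\operatorname{gon}X_\Gamma\le n$, $\Gamma\not\supset\Delta^{(2)}$, and $\Gamma\supset\Gamma(\mathfrak N)$ for some $\mathfrak N$ all of whose prime factors are admissible.

Since $\operatorname{gon}\le g+1$, part 2 extends the finiteness theorem of [DV] to arbitrary subgroups, composite levels and bounded gonality. I have not computed $C$, and the proof gives no effective value for $c_\varepsilon$.

Implied constants below are absolute unless a subscript indicates otherwise.

## 2. The image of a triangle group at good primes

We need uniform control of the image of $\Delta$, including at primes dividing $6abc$. We obtain it by working over a trace ring instead of $\mathbb Z_E$. The layer-by-layer arguments follow the tradition of Serre, Boston and Pink.

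### 2.1. Setup

Write $(s_1,s_2,s_3)=(a,b,c)$, and let
$$\Pi=\langle x_1,x_2,x_3\mid x_1x_2x_3=1\rangle=\pi_1(\mathbb P^1\smallsetminus\{0,1,\infty\}).$$
The subgroup $\Pi^{(2)}$ generated by squares has index $4$. Lift $\Pi\to\Delta$ to $\mathrm{SL}_2(\mathbb R)$, with $x_i\mapsto g_i$. Put $t_i=\operatorname{tr}g_i=\pm\lambda_{2s_i}$ and
$$R=\mathbb Z[t_1^2,t_2^2,t_3^2,t_1t_2t_3].$$
This is an order in $E$. It has at most $q^4$ maximal ideals of norm $q$.

Fix a maximal ideal $\mathfrak m$ of $R$ that is *good*, meaning that it lies under a good prime $\mathfrak p$. Let $T$ be the completion of $R$ at $\mathfrak m$, and write $\mathfrak m$ also for its maximal ideal. Let $k=\mathbb F_q$ be the residue field, of characteristic $p$, and put $\mathrm{gr}_n=\mathfrak m^n/\mathfrak m^{n+1}$. We write $E_{ij}$ for the matrix units, and
$$K(\mathfrak a)=\ker\bigl(\mathrm{SL}_2(T)\to \mathrm{SL}_2(T/\mathfrak a)\bigr),$$
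$$u_+(y)=1+yE_{12},\qquad u_-(y)=1+yE_{21},\qquad h(y)=\operatorname{diag}(y,y^{-1}).$$

Let $\mathfrak P\mid\mathfrak p$ be a prime of $F$. Since $\Lambda/\mathfrak p\Lambda$ is a matrix algebra, so is $\mathcal O/\mathfrak P\mathcal O$, and the image of $\Pi^{(2)}$ spans it. Hence the projective image of $\Pi$ lies in no Borel subgroup or torus normalizer, even over $\bar k$. In particular it is not generated by two involutions. After a cyclic renumbering, we may assume $t_1^2,t_2^2\notin\mathfrak m$.

Put $A=g_1/t_1$ and $B=g_2/t_2$. These have trace $1$, and
$$\alpha=\det A=t_1^{-2},\qquad\beta=\det B=t_2^{-2},\qquad\tau=\operatorname{tr}AB=\alpha\beta\, t_1t_2t_3$$
lie in $T$. The $T$-algebra with basis $1,A,B,AB$ has unit discriminant, because absolute irreducibility gives $\operatorname{tr}[g_1,g_2]\not\equiv2$. It is therefore isomorphic to $M_2(T)$.

We obtain homomorphisms $\Pi\to\mathrm{PGL}_2(T)$ and $\Pi^{(2)}\to\mathrm{SL}_2(T)$. For the second, note that a word in $g_1,g_2$ with even exponent sums is a $T$-multiple of a word in $A,B$. Let $P$ and $S$ be the closures of the two images. Let $P_n$ be the kernel of $P\to \mathrm{PGL}_2(T/\mathfrak m^n)$, and put $\bar P=P/P_1$.

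Every $\mathbb Z_p$-subalgebra of $T$ is finite over $\mathbb Z_p$, so it contains the inverses of those of its elements that are units in $T$. Hence
$$T=\mathbb Z_p[\alpha,\beta,\tau],\qquad \mathfrak m=(p,\xi,\eta,w),\tag{1}$$
where $\xi,\eta,w$ are the differences between $\alpha,\beta,\tau$ and their Teichmüller representatives.

Put $\theta=\operatorname{tr}^2/\det$. Its values at $x_1,x_2,x_1x_2,x_1x_2^{-1}$ are
$$1/\alpha,\qquad1/\beta,\qquad\tau^2/(\alpha\beta),\qquad(1-\tau)^2/(\alpha\beta).\tag{2}$$
These values generate the fields $E$ and $k$. For odd $p$ they also generate $T$ over $\mathbb Z_p$.

By Dickson's classification, $\bar P$ is $A_4$, $S_4$ or $A_5$, or is conjugate over $\bar k$ to $\mathrm{PSL}_2(k')$ or $\mathrm{PGL}_2(k')$. In the latter cases (2) gives $k\subset k'$, and comparing Sylow $p$-subgroups gives $k=k'$. There are thus two possibilities:

- $\mathfrak m$ is *generic*: $q\ge7$ and $\bar P\supset \mathrm{PSL}_2(k)$.
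- $\mathfrak m$ is *exceptional*: $\bar P$ is $A_4$, $S_4$, $A_5$ or $\mathrm{PGL}_2(\mathbb F_5)$. Then the values of $\theta$ on $\bar P$ lie in $\mathbb F_{p^2}$, so $q\le p^2$.

For $p=2$, the classification gives $\bar P=\mathrm{SL}_2(k)$ with $q\ge4$. We call $\mathfrak m$ polyhedral if $\mathfrak p$ is.

Put $V=\mathfrak{sl}_2(k)$ for odd $p$, and $V=\mathfrak{sl}_2(k)/k$ for $p=2$. This is a faithful, absolutely irreducible $\bar P$-module. For odd $p$, an invariant line or plane would put $\bar P$ in a Borel subgroup or torus normalizer. For $p=2$, it is the Frobenius twist of the natural module.

**Lemma 1.** Let a group act absolutely irreducibly on a finite-dimensional vector space $W$ over a finite field or number field $L$. If the traces generate $L$, then the span of the group over the prime field is $\operatorname{End}_L(W)$.

*Proof.* The span $\mathcal A$ satisfies $L\mathcal A=\operatorname{End}_L(W)$ by Burnside's theorem. So it has zero radical and its centre is a subfield $L_0\subset L$. Then $\mathcal A\otimes_{L_0}L$ is simple and maps isomorphically onto $\operatorname{End}_L(W)$. The traces lie in $L_0$, so $L_0=L$. ∎

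Consequently, for a $k$-space $M$, every $\Pi$-stable subgroup of $V\otimes_kM$ has the form $V\otimes M'$ for a $k$-subspace $M'$.

Moreover, *the $\mathbb Z[\Pi]$-module $V$ determines $\mathfrak m$*. Its endomorphism ring is $k$, and its $k$-traces determine $\theta\bmod\mathfrak m$. This determines $R\to k$: we have $t_i^2=\theta(x_i)$, and $t_1t_2t_3$ is recovered from $\theta(x_1x_2^{-1})=(t_1t_2-t_3)^2$ if $p$ is odd, and from its own square if $p=2$.

### 2.2. One prime

**Lemma 2.** Let $T'$ be a quotient ring of $T$ of length $2$, and let $P'$ be the image of $P$ in $\mathrm{PGL}_2(T')$.

1. If $p$ is odd and $p\in\mathfrak m^2$, then some $x_i$ has order divisible by $p$ in $P'$.
2. If $\mathfrak m$ is generic, or if $p=2$ and $2\in\mathfrak m^2$, then $P'\to\bar P$ is not injective.

*Proof.* Let $(\epsilon)$ be the maximal ideal of $T'$.

(1) Here $T'=k[\epsilon]$. By Schur–Zassenhaus, an element of order prime to $p$ is conjugate into $\mathrm{PGL}_2(k)$. Its $\theta$-value lies in $k$, and the trace of any representative is zero or a unit. If this holds for all three $x_i$, then $\alpha,\beta,\tau^2\in k$, and so $\tau\in k$. This contradicts (1).

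(2) Suppose that $P'\to\bar P$ has an inverse $\sigma$. By Schur–Zassenhaus, after conjugation we have $\sigma(\operatorname{diag}(s,1))=\operatorname{diag}(s,1)$ for all squares $s\in k^\times$, where we identify $s$ with its Teichmüller lift. Then
$$U_s:=\sigma(u_+(s))=\begin{pmatrix}1&sy\\ z/s&v\end{pmatrix},\qquad y\equiv v\equiv1,\quad z\equiv0\pmod\epsilon,$$
with $y,z,v$ independent of $s$. We claim that $z=0$ and $v=1$.

Suppose $p$ is odd. The matrices $U_1U_s$ and $U_sU_1$ are proportional and have the same unit trace, so they are equal. Their first rows give
$$yz(s-s^{-1})=0,\qquad y(s-1)(1-v)=0.$$
Since $q\ge7$, there is a square $s\ne\pm1$, and the claim follows.

Suppose $p=2$. By Cayley–Hamilton, a matrix that is nonscalar modulo $\epsilon$ and has scalar square has trace zero. Applying this to $U_1$ and $U_1U_s$ gives $v=-1$ and
$$2+yz(s+s^{-1})=0\qquad(s\ne1).$$
If $2=0$ in $T'$, the claim follows. If $q\ge8$, then $s+s^{-1}$ takes at least two values modulo $\epsilon$, which forces both $z=0$ and $2=0$.

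Now $U_1=u_+(y)$ has order $p$, so $p=0$ in $T'$ and $T'=k[\epsilon]$. Conjugating by a diagonal matrix, we may assume $y=1$. Since squares span $k$ additively, $\sigma$ fixes $u_+(k)$ pointwise.

Let $\omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The relation $\omega\operatorname{diag}(s,1)=\operatorname{diag}(1,s)\omega$ forces $\sigma(\omega)=\left(\begin{smallmatrix}0&-1\\r&0\end{smallmatrix}\right)$ for a unit $r$. The element $\sigma(\omega)u_+(1)$ has order $3$, so its trace squared equals its determinant. This gives $r=1$.

Thus $\sigma$ fixes $\mathrm{PSL}_2(k)$ pointwise. For $\gamma\in\bar P$, the element $\sigma(\gamma)\gamma^{-1}$ lies in the kernel $\epsilon\,\mathfrak{pgl}_2(k)$ and centralizes $\mathrm{PSL}_2(k)$, so it is trivial. Hence $P'\subset\mathrm{PGL}_2(k)$ and $\alpha,\beta,\tau\in k$, contradicting (1). ∎

For odd $p$ and $J\subset\mathfrak m$, we identify $K(J)$ with the kernel of $\mathrm{PGL}_2(T)\to \mathrm{PGL}_2(T/J)$.

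**Lemma 3.** Let $p$ be odd, and let $J$ be the smallest ideal with $P_1\subset K(J)$. Then $K(J)\subset S$, and $T/J$ is generated as a $\mathbb Z_p$-module by at most $|\bar P|$ elements.

*Proof.* Let $\mathcal A$ be the $\mathbb Z_p$-span of $P$ in $\operatorname{End}_T(\mathfrak{sl}_2(T))=M_3(T)$. By Lemma 1 it maps onto $M_3(k)$, with topologically nilpotent kernel. So the matrix units lift to $\mathcal A$. After a change of basis, $\mathcal A=M_3(T_1)$ for a subring $T_1\subset T$. This subring contains the traces $\theta-1$, so $T_1=T$ by (2).

The action of $P$ modulo $J$ factors through $\bar P$. This proves the second assertion.

The image of $P_1$ in $K(J)/K(J^2)=\mathfrak{sl}_2(T)\otimes J/J^2$ is an $\mathcal A$-submodule. It is therefore $\mathfrak{sl}_2(T)\otimes J'/J^2$ for an ideal $J'$, and minimality gives $J'=J$. Since $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$, commutators fill every layer $K(J^n)/K(J^{n+1})$. Hence $P_1=K(J)$.

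For $\gamma\in K(J)$, it follows that $\gamma^2\in\pm S$, so $\gamma^4\in S$. The fourth power map is bijective on the pro-$p$ group $K(J)$. ∎

In characteristic $2$ the Lie algebra $\mathfrak{sl}_2$ is not perfect. We use instead the fact that two of the three generators of $T$ are determinants.

**Lemma 4.** Let $p=2$. If $q\ge8$ or $2\in\mathfrak m^2$, then $S=\mathrm{SL}_2(T)$.

*Proof.* Regard $L_n=P_n/P_{n+1}$ as a submodule of $\mathfrak{pgl}_2(k)\otimes\mathrm{gr}_n$. The trace is defined on $\mathfrak{pgl}_2(k)$ and has kernel $V$. Define an additive group $D_n$ and a $k$-space $M_n$ by
$$D_n=\operatorname{tr}L_n\subset\mathrm{gr}_n,\qquad L_n\cap(V\otimes\mathrm{gr}_n)=V\otimes M_n .$$
Averaging over the diagonal torus, which has odd order, gives
$$L_n=(E_{11}\otimes D_n)\oplus(V\otimes M_n).$$
In the graded ring $\mathrm{gr}\,T$, write $\bar2,\bar\xi,\bar\eta,\bar w$ for the classes in $\mathrm{gr}_1$ of the generators in (1). We have
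$$D_n\subset M_n,\qquad D_iM_j\subset M_{i+j},\qquad \bar2M_j\subset M_{j+1}.\tag{3}$$
The first inclusion follows by conjugating $E_{11}$ by $u_+(1)$. The second follows from $[E_{11},E_{12}]=E_{12}$. For the third, square $1+Y$ with $Y\equiv\nu E_{12}\bmod \mathfrak m^{j+1}$ and $\nu\in\mathfrak m^j$, and note that $Y^2\equiv0\bmod\mathfrak m^{2j+1}$.

We need four more facts.

(i) *$M_1=\mathrm{gr}_1$.* Otherwise a hyperplane containing $M_1$ defines a quotient $T'$ that contradicts Lemma 2(2).

(ii) *$\bar\xi,\bar\eta\in k\bar2+kD_1$.* Let $T''$ be the quotient of $T/\mathfrak m^2$ by this subspace. It is a $k$-algebra in which the squares of units form $k^\times$. The determinant $P\to T''^\times/k^\times$ kills $P_1$. Since $\bar P$ is perfect, this map is trivial. So the images of $\alpha$ and $\beta$ in $T''$ lie in $k$.

(iii) *The image of $S\cap K(\mathfrak m^n)$ in $\mathfrak{sl}_2(k)\otimes\mathrm{gr}_n$ contains $\mathfrak{sl}_2(k)\otimes M_n$.* Commutators of matrices representing elements of $P$ lie in $S$. Taking commutators with a lift of $\operatorname{diag}(s,1)$, where $s\ne1$, gives $E_{12}\otimes M_n$. Finally, $kE_{12}$ generates $\mathfrak{sl}_2(k)$ as a $\bar P$-module.

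(iv) *The element $w_2=\bar w^2+\bar2\bar w$ lies in $D_2$.* By (i) and (iii), $S$ contains an element $(1+w)(1+Y)$ with $Y\in M_2(\mathfrak m^2)$. Its determinant is $1$, so $\operatorname{tr}Y\equiv-(2w+w^2)\bmod\mathfrak m^3$.

By (3), (ii) and (iv), the space $M=\bigoplus_{n\ge1}M_n$ is a module over $R_0=k[\bar2,\bar\xi,\bar\eta,w_2]$. It contains $\bar2,\bar\xi,\bar\eta,w_2$ and $\bar w$. Since $\mathrm{gr}\,T=R_0+R_0\bar w$, we get $M_n=\mathrm{gr}_n$ for all $n\ge1$.

By (iii), $S\supset K(\mathfrak m)$. Since $S$ also maps onto $\mathrm{SL}_2(k)$, the lemma follows. ∎

**Proposition 5.** There is an absolute integer $e\ge2$ such that $S$ contains
$$N_{\mathfrak m}=\begin{cases}\mathrm{SL}_2(T)&\text{if $\mathfrak m$ is generic},\\ K(\mathfrak m)&\text{if $\mathfrak m$ is polyhedral},\\ K(\mathfrak m^e)&\text{otherwise}.\end{cases}$$
In the third case, $q=O(1)$.

*Proof.* If $p^r$ divides a finite $s_i$, then ramification in the ring of integers $\mathbb Z[\lambda_{s_i}]\subset R$ gives
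$$p\in\mathfrak m^{\lceil\phi(p^r)/2\rceil}.\tag{4}$$

Let $\mathfrak m$ be generic. For $p=2$, apply Lemma 4. For odd $p$, Lemma 2(2) gives $J=\mathfrak m$ in Lemma 3. Also $S$ maps onto $\mathrm{PSL}_2(k)$, hence onto $\mathrm{SL}_2(k)$.

Let $\mathfrak m$ be polyhedral. Then $p\in\mathfrak m^2$ and $p\nmid|\bar P|$, so Lemma 2(1) gives $J=\mathfrak m$.

For the remaining exceptional ideals we make two observations. First, the prime-to-$p$ part of a finite $s_i$ divides the order of $x_i$ in $\bar P$, so it is at most $6$. Second, each triple has finitely many exceptional ideals, since they all contain $\operatorname{tr}(\delta^{60})^2-4\neq0$ for a fixed hyperbolic $\delta\in\Delta$. So only finitely many pairs consisting of a triple and a nonpolyhedral exceptional ideal have $p\ge7$. This proves $q=O(1)$.

Suppose $p\in\mathfrak m^{121}$. For $p=2$, apply Lemma 4. For odd $p$, the ring $T/(J+pT)$ has length at most $120$ by Lemma 3. So $\mathfrak m^{120}\subset J+\mathfrak m^{121}$, and Nakayama's lemma gives $\mathfrak m^{120}\subset J$.

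By (4) and the two observations, only finitely many pairs have $p\notin\mathfrak m^{121}$. For each of them it suffices to show that $S$ is open in
$$\mathrm{SL}_2(T[1/p])=\prod_{\mathfrak p\mid\mathfrak m}\mathrm{SL}_2(E_{\mathfrak p}).$$
Apply Lemma 1 to the adjoint representation of $\Delta$ over $E$. It shows that the $p$-adic Lie algebra of $S$, being $\Pi$-stable, is a sum of some of the $\mathfrak{sl}_2(E_{\mathfrak p})$. Every summand occurs, because $S$ has infinite image in every factor. ∎

### 2.3. Several primes

Let $\Sigma$ be a finite set of good maximal ideals. From now on put $T=\prod_{\mathfrak m\in\Sigma}T_{\mathfrak m}$, and let $\mathfrak r$ be its Jacobson radical. By (1), $\mathfrak r$ has four generators.

Let $G=G_\Sigma$ be the completion of $\Pi$ with respect to the kernels of the maps $\Pi^{(2)}\to\mathrm{SL}_2(T/\mathfrak r^n)$. It contains, with index $4$, the closure $S_\Sigma$ of the image of $\Pi^{(2)}$ in $\mathrm{SL}_2(T)$. Conjugation on $S_\Sigma$ is through $\mathrm{PGL}_2(T)$.

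**Theorem 6.** The group $G$ contains $\prod_{\mathfrak m\in\Sigma}N_{\mathfrak m}$, and each factor is normal in $G$. In particular, $G\supset K(\mathfrak r^e)$.

*Proof.* Chief factors here are those of finite quotients, with $\Pi$ acting by conjugation. Each chief factor of $S_{\mathfrak m}$ has order at most $4$, or is $V_{\mathfrak m}$, or is the nonabelian simple factor of $\bar P_{\mathfrak m}$.

We have $|V_{\mathfrak m}|\ge16$, and $V_{\mathfrak m}$ determines $\mathfrak m$. So it is not a chief factor of any $S_{\mathfrak m'}$ with $\mathfrak m'\ne\mathfrak m$. For generic $\mathfrak m$, the same is true of $\mathrm{PSL}_2(k)$. Indeed, an isomorphism $\mathrm{PSL}_2(k)\cong\mathrm{PSL}_2(k')$ is induced by a field isomorphism and a conjugation in $\mathrm{PGL}_2$. If it is $\Pi$-equivariant, it identifies $V_{\mathfrak m}$ with $V_{\mathfrak m'}$.

Put $U=S_\Sigma\cap\mathrm{SL}_2(T_{\mathfrak m})$. By Goursat's lemma, $S_{\mathfrak m}/U$ is a quotient of $S_{\Sigma\smallsetminus\{\mathfrak m\}}$. It therefore has neither of the chief factors just discussed.

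Every simple quotient of a layer $\mathfrak{sl}_2(k)\otimes\mathrm{gr}_n$ is $V_{\mathfrak m}$. For $p=2$ this holds because $kE_{12}$ generates $\mathfrak{sl}_2(k)$ and dies in every trivial quotient. So $U$ fills every layer contained in $N_{\mathfrak m}$. In the generic case it also maps onto $\mathrm{SL}_2(k)$. Hence $U\supset N_{\mathfrak m}$. ∎

An open subgroup $H\subset G$ defines a Belyi cover $X_H\to\mathbb P^1$ with fibre $G/H$.

Let $\mathfrak N$ be good, and let $\Sigma$ consist of the ideals under its prime factors. For large $n$, an element of $\Pi^{(2)}$ that is trivial modulo $\mathfrak r^n$ is trivial modulo $\mathfrak N\mathcal O$. So every $X_\Gamma$ with $\Gamma\supset\Gamma(\mathfrak N)$ is some $X_H$.

Note also that $G_\Sigma/N_{\mathfrak m}=G_{\Sigma\smallsetminus\{\mathfrak m\}}$ for generic $\mathfrak m$.

## 3. Gonality

Diameters of finite quotients of $G$ are taken with respect to the $x_i^{\pm1}$. The first lemma is the spectral method of Hersch and Li–Yau, in the combinatorial form used in [EHK].

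**Lemma 7.** Let $d=[G:H]$ and $D\ge1$. Suppose that $\pi(G)$ has diameter at most $D$ for every irreducible constituent $\pi$ of $\ell^2(G/H)$. Then $\operatorname{gon}X_H\gg d/D^2$.

*Proof.* For a vector $v$ in a nontrivial constituent, the average of $\|v-\gamma v\|^2$ over $G$ is $2\|v\|^2$. The triangle inequality, summed over constituents, gives
$$\|f-\bar f\|^2\le D^2\sum_i\|f-x_if\|^2\tag{5}$$
for $f\in\ell^2(G/H)$ with mean $\bar f$.

Pull back the round metric to $X_H$. The surface is tiled by $d$ upper and $d$ lower hemispheres, each with three edges. Let $u$ be a smooth function. On a hemisphere, the Poincaré and trace inequalities bound two quantities by an absolute multiple of the Dirichlet energy: the variance of $u$, and the squared difference between its mean on the hemisphere and its mean on an edge.

Apply (5) to the means of $u$ on the upper hemispheres. Each $x_i$ crosses two edges, so
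$$\int |u|^2\ll D^2\int|\nabla u|^2\qquad\text{whenever }\int u=0 .$$

Now take a holomorphic map of degree $n$ from $X_H$ to the unit sphere. By Hersch's lemma, after a Möbius transformation its three coordinates have mean zero. Their squared norms sum to $4\pi d$, and their energies sum to $8\pi n$. Thus $d\ll D^2n$. ∎

Let $\ell(n)$ be the diameter of $G/K(\mathfrak r^n)$, for $n\ge e$. The next lemma uses the Solovay–Kitaev recursion, applied to congruence quotients by Gamburd–Shahshahani and Dinai.

**Lemma 8.**

1. Every element of $K(\mathfrak r^{5j})$ is a product of $18$ matrices $u_\pm(y)$ with $y\in\mathfrak r^j$.
2. $\ell(n)\le n^{O(1)}\ell(65e)$.

*Proof.* Write $\mathfrak r=(r_1,\dots,r_4)$, so that $\mathfrak r^{4j}\subset(r_1^j,\dots,r_4^j)$.

(1) Write the element as $u_-(y)h(v)u_+(z)$ with $y,z,v-1\in\mathfrak r^{5j}$. We can factor $v=\prod_{l=1}^4(1+r_l^jy_l)$ with $y_l\in\mathfrak r^j$. Now apply to each factor the identity
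$$u_+(y)u_-(z)=u_-\Bigl(\frac z{1+yz}\Bigr)\,h(1+yz)\,u_+\Bigl(\frac y{1+yz}\Bigr).$$

(2) We have $[h(v),u_+(y)]=u_+((v^2-1)y)$, similarly for $u_-$, and
$$z^3=(z-1)\bigl((1+z)^2-1\bigr)-\bigl((1-z)^2-1\bigr).$$
Take $z=r_l^i$. Since $\mathfrak r^{13i}\subset\sum_l r_l^{3i}\mathfrak r^i$, each $u_\pm(y)$ with $y\in\mathfrak r^{13i}$ is a product of $8$ commutators in $K(\mathfrak r^i)$. By part 1, each element of $K(\mathfrak r^{65i})$ is a product of $144$ such commutators.

Let $n\ge65e$ and $i=\lfloor n/65\rfloor$. A commutator of elements of $K(\mathfrak r^i)$ is determined modulo $\mathfrak r^{n+i}$ by those elements modulo $\mathfrak r^n$. Approximate an element of $G$ by a word modulo $K(\mathfrak r^n)$, write the error as $144$ commutators, and approximate their entries in turn. This gives $\ell(n+i)\le577\,\ell(n)$. Since $i\ge n/130$, iteration proves the claim. ∎

The next lemma is a form of Frobenius's argument on character degrees.

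**Lemma 9.**

1. For generic $\mathfrak m$, the group $N_{\mathfrak m}$ is perfect, and its nontrivial continuous complex representations have dimension at least $(q-1)/2\ge\sqrt q$.
2. A continuous complex representation of $G$ of dimension at most $d$ is trivial on $K(\mathfrak r^n)$ for some $n=O((\log 2d)^2)$.

*Proof.* (1) The group is generated by conjugates of the $u_+(y)$, which are commutators. A nontrivial representation therefore contains a nontrivial character of $u_+(T_{\mathfrak m})$. Its conjugates by $h(v)$, for Teichmüller units $v$, give $(q-1)/2$ distinct characters, because $v^2-1$ is a unit unless $v=\pm1$.

(2) Work at one ideal $\mathfrak m$. Let $\psi$ be a character of $u_+(\mathfrak m^e)\cong\mathfrak m^e$ occurring in the representation, and let $I$ be the ideal $\{y:\psi(y\mathfrak m^e)=1\}$. Choose $r=O(\log2d)$ with $2^{r-e}>d$.

For $z\in\mathfrak m$, consider the units $1+\sum_{e\le i<r}\epsilon_iz^i$ with $\epsilon_i\in\{0,1\}$. Conjugation by the corresponding matrices $h(v)$ gives at most $d$ characters. So two distinct coefficient vectors give units $v,v'$ with $v^2-v'^2\in I$. Here $v-v'$ is $z^i$ times a unit, for some $i<r$.

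If $p$ is odd, then $v+v'$ is a unit and $z^r\in I$. If $p=2$, first take $z=2$. Then $v+v'$ is twice a unit, so $2^r\in I$. For general $z$ we get $z^{2r}\in I+2T_{\mathfrak m}$, and hence $z^{2r^2}\in I$.

In either case $\mathfrak m^{8r^2}\subset I$. So $u_+(\mathfrak m^{8r^2+e})$ acts trivially, and likewise for $u_-$. Apply Lemma 8(1). ∎

**Proposition 10.** Let $d=[G:H]$.

1. If all ideals in $\Sigma$ have norm at most $Q$, then $\operatorname{gon}X_H\gg_Q d/(\log2d)^{O(1)}$.
2. If $\Sigma$ contains no polyhedral ideal, then $\operatorname{gon}X_H\gg_\varepsilon d^{1-\varepsilon}$.

*Proof.* Assume $d\geq2$, and let $\pi$ be an irreducible constituent of $\ell^2(G/H)$. For this $\pi$, delete from $\Sigma$ each generic $\mathfrak m$ such that $\pi(N_{\mathfrak m})=1$. By Lemmas 8 and 9,
$$\operatorname{diam}\pi(G)\ll(\log2d)^{O(1)}D,$$
where $D$ is the diameter of $G^*=G_\Sigma/K(\mathfrak r^{65e})$. In case 1, $|G^*|=O_Q(1)$, and Lemma 7 finishes the proof.

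Consider case 2. No remaining generic $N_{\mathfrak m}$ has a nonzero invariant vector in $\pi$. The restriction of $\pi$ to their product therefore contains a tensor product of nontrivial irreducible representations. Lemma 9(1) gives $\prod\sqrt q\le d$, where the product is over these ideals. The exceptional ideals have bounded norm and number. Hence $|G^*|\le d^{O(1)}$.

It now suffices to prove $D\ll_\varepsilon|G^*|^\varepsilon$ for every $\varepsilon>0$. We argue as in Breuillard–Tointon [BT], using the following theorem [BGT, Theorem 1.6].

> If $\mathcal B$ is a finite $L$-approximate subgroup of a group, there are subgroups $G_2\trianglelefteq G_1$ such that $G_1/G_2$ is nilpotent, $G_2\subset\mathcal B^4$, and $\mathcal B$ is covered by $O_L(1)$ left cosets of $G_1$.

Here an $L$-approximate subgroup is a symmetric set containing $1$ whose square is covered by $L$ translates of it.

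Suppose that $D\ge|G^*|^\varepsilon$ and that $D$ is large in terms of $\varepsilon$. Let $\mathcal B(r)$ be the word ball of radius $r$ in $G^*$. By pigeonhole, there is $r\in[D^{1/2},D^{3/4}]$ with $|\mathcal B(5r)|\ll_\varepsilon|\mathcal B(r)|$. By Ruzsa's covering lemma, $\mathcal B(2r)$ is an $O_\varepsilon(1)$-approximate subgroup. Take $G_1,G_2$ as in the theorem.

The ball $\mathcal B(2r)$ meets at least $\min(2r+1,[G^*:G_1])$ cosets of $G_1$. So $m=[G^*:G_1]=O_\varepsilon(1)$. By Lemma 9(1), $G_1$ contains the image of every generic $N_{\mathfrak m}$ with $q>2m+1$. These images are perfect, so they lie in $G_2$.

The other ideals have norm $O_\varepsilon(1)$, so $[G^*:G_2]=O_\varepsilon(1)$. Therefore $D\le8D^{3/4}+O_\varepsilon(1)$, which bounds $D$ in terms of $\varepsilon$. ∎

Part 2 proves **Theorem C**.

## 4. Genus

For a Belyi cover $X$ of degree $d$ and genus $g$, put $\mu(X)=(2g-2)/d$. By Riemann–Hurwitz,
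$$\mu(X)=1-\frac1d\sum_{i=1}^3\#\{\text{cycles of }x_i\},\tag{6}$$
and $\mu(X)\ge\mu(X')$ for every intermediate cover $X'$. So alternative 1 of Theorem A holds as soon as some intermediate cover has $\mu\gg1$. We estimate cycle numbers through fixed points, as in Guralnick and Thompson's work on genus zero monodromy groups.

### 4.1. Large generic primes

**Proposition 11.** There is an absolute constant $Q_0$ with the following property. If $\mathfrak m\in\Sigma$ is generic, $q>Q_0$ and $N_{\mathfrak m}\not\subset H$, then $\mu(X_H)\ge1/84$.

*Proof.* We first show that any $\gamma\in G$ with nontrivial image $\bar\gamma\in\bar P_{\mathfrak m}$ fixes a proportion $O(q^{-1/2})$ of $G/H$.

Refine the congruence filtration to a $G$-chief series
$$U=U_0=N_{\mathfrak m}\supset U_1=\pm K(\mathfrak m)\supset U_2\supset\cdots.$$
The first factor is $\bar U=\mathrm{PSL}_2(k)$. Every other factor is $V$ or has order $2$. Let $j$ be least with $U\not\subset HU_{j+1}$. We may replace $H$ by $HU_{j+1}$, since this cannot decrease the fixed proportion.

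It suffices to treat one $U$-orbit containing a fixed point of $\gamma$. After conjugating $H$, assume $\gamma\in H$. The orbit is then $U/(H\cap U)$, and $\gamma$ acts on it by conjugation.

Suppose $j\ge1$. Then $U=(H\cap U)U_j$, so $(H\cap U_j)/U_{j+1}$ is a proper $U$-stable subgroup of $U_j/U_{j+1}$. This factor cannot have order $2$, since the perfect group $U$ has no subgroup of index $2$. So it is $V$, which is irreducible under $U$ by Lemma 1. The orbit is thus $V$, with a nontrivial $k$-linear action of $\gamma$. The fixed proportion is at most $1/q$.

Suppose $j=0$. The orbit is $\bar U/M$ for a proper subgroup $M$ normalized by $\bar\gamma$. Put $L=\bar U\langle\bar\gamma\rangle$ and $M'=M\langle\bar\gamma\rangle$. Since $\bar U$ is nonabelian simple, $M'\ne L$. The orbit maps $\gamma$-equivariantly onto $L/M'$, with fibres of equal size.

As $\bar U$ is transitive on $L/M'$, the permutation character is $1$ plus a nonempty sum of irreducible characters $\chi$ that are nontrivial on $\bar U$. They satisfy
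$$\chi(1)\ge(q-1)/2,\qquad|\chi(\bar\gamma)|^2\le|C_L(\bar\gamma)|\le2(q+1).$$
So the fixed proportion is $O(q^{-1/2})$, as claimed.

Let $m_i$ be the minimum of $7$ and the order of $x_i$ in $\bar P_{\mathfrak m}$. Nonhyperbolic triangle groups are solvable or $A_5$, so the three orders form a hyperbolic triple. Truncating at $7$ preserves this. Hence $\sum1/m_i\le41/42$.

Only $O(dq^{-1/2})$ points lie in cycles of $x_i$ shorter than $m_i$. By (6), $\mu(X_H)\ge1/42-O(q^{-1/2})$. ∎

### 4.2. Large polyhedral primes

**Lemma 12.** Let $p>420$. Let $Z\to Y$ be a connected cover of compact Riemann surfaces of degree $n=p^r>1$. Suppose that its monodromy group lies in $\mathrm{AGL}_r(\mathbb F_p)$ and contains the translations. Let it have $b_0$ branch points, with local monodromy orders $m_j$, and put
$$\kappa=2g(Y)-2+\sum_j(1-1/m_j).$$

1. If $\kappa>0$, in particular if $b_0\ge5$, then $2g(Z)-2\ge n(b_0+1)/420$.
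2. If $\kappa\le0$ and $p$ divides some $m_j$, then in suitable coordinates the cover is $z^p$ or the Chebyshev polynomial of degree $p$.

*Proof.* (1) A nonidentity affine map fixes at most $n/p$ points. By the orbit counting lemma, the $j$th local monodromy has at most $n/m_j+n/p$ cycles. So $2g(Z)-2\ge n(\kappa-b_0/p)$. If $\kappa>0$, Hurwitz's bound gives
$$\kappa\ge\max(1/42,\ b_0/2-2)\ge(b_0+1)/210 .$$

(2) Necessarily $Y=\mathbb P^1$, with signature $(m,m)$ or $(2,2,m)$. The monodromy group is then cyclic or dihedral. So $r=1$, and the group is cyclic of order $p$ or dihedral of order $2p$. These give the two stated covers. ∎

**Proposition 13.** Suppose that all ideals in $\Sigma$ are polyhedral, with the same residue characteristic $p>420$. Then $[G:H]=O(1)$, or $\mu(X_H)\gg1$, or $X_H$ is a genus zero cover of the form in Theorem A(2).

*Proof.* By Theorem 6, $N=K(\mathfrak r)$ is normal in $G$. The quotient $G/N$ is a two-generated subdirect product of groups of order dividing $960$. Its order is therefore bounded and prime to $p$.

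Since $\mathfrak{sl}_2$ is perfect, the closed commutator subgroup of $K(\mathfrak r^i)$ is $K(\mathfrak r^{2i})$. In particular, $N^{\mathrm{ab}}$ has exponent $p$, and the Frattini subgroup $\Phi(N)$ is $K(\mathfrak r^2)$.

The $p$-parts of the $x_i$ generate $N$ as a closed normal subgroup of $G$. Otherwise they would all die in a simple $G$-quotient of
$$N/\Phi(N)=\bigoplus_{\mathfrak m} V_{\mathfrak m}\otimes\mathfrak m/\mathfrak m^2 .$$
The $V_{\mathfrak m}$ are pairwise nonisomorphic, so such a quotient comes from a length $2$ quotient of one $T_{\mathfrak m}$. This contradicts Lemma 2(1).

Put $Y=X_{HN}$, which has bounded degree, and put $H_0=H\cap N$. We may assume $H_0\ne N$. Define
$$N_1=H_0\Phi(N),\qquad N_2=H_0\Phi(N_1),\qquad X_j=X_{HN_j}.$$
We have covers $X_H\to X_2\to X_1\to Y$. The last two have affine monodromy containing the translations, on the $\mathbb F_p$-spaces $N_1/N_2$ and $N/N_1$ respectively.

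**The first step.** We have $N_1\ne N$, so the $p$-part of some $x_i$ acts nontrivially on $G/HN_1$. It acts trivially on $G/HN$. Thus $X_1\to Y$ has a ramification index divisible by $p$.

By Lemma 12, either $\mu(X_1)\gg1$, or $X_1\to Y$ is a power map or Chebyshev map of degree $p$. Assume the latter. If $H_0=N_1$, then $X_H=X_1$ and we are done.

**The second step.** Assume $H_0\ne N_1$, so that $N_2\ne N_1$. We show that $X_2\to X_1$ has at least $(p-2)/2$ branch points.

Exclude the one or two points of $Y$ over which $X_1$ is totally ramified. For every other point $y$, let $\gamma_y\in HN$ be a local monodromy element, and let $\nu_y\in\{1,2\}$ be its order on $N/N_1$.

Suppose that every $\gamma_y^{\nu_y}$ acts trivially on $N/N_2$. Then the monodromy group of $X_2\to Y$ is a quotient of $\mathbb Z$ or $\mathbb Z/2*\mathbb Z/2$. The image of $N$ in it is cyclic and transitive, so it has order at least $p^2$. This is impossible, since $N^{\mathrm{ab}}$ has exponent $p$.

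So some $\gamma=\gamma_y^{\nu_y}$ acts nontrivially on $N/N_2$. It preserves each of the $p$ fibres of $N/N_2\to N/N_1$, which we call blocks. We claim that it acts nontrivially on at least $p-2$ blocks.

Since $N_1\supset K(\mathfrak r^2)$, we have $\Phi(N_1)\supset K(\mathfrak r^4)$. We may therefore work in the finite group $G/K(\mathfrak r^4)$. Choose a power $\gamma'$ of $\gamma$ that acts nontrivially and whose order is either prime to $p$ or a power of $p$.

- Suppose its order is prime to $p$. It centralizes $N/N_1$, so by coprime action it commutes with some $v\in N\smallsetminus N_1$. This $v$ permutes the blocks transitively. Hence $\gamma'$ is nontrivial on every block.
- Suppose its order is a power of $p$. Then $\gamma'\in N_1$. Take $v\in N\smallsetminus N_1$, and let $\sigma$ be conjugation by $v^{-1}$ on $N_1/\Phi(N_1)$. Since $N/K(\mathfrak r^4)$ has class at most $3$, we have $(\sigma-1)^3=0$. Thus $j\mapsto\sigma^j\gamma'\in N_1/N_2$ is a polynomial of degree at most $2$ on $\mathbb F_p$. It vanishes exactly when $\gamma'$ is trivial on the block $v^jN_1$. It is not identically zero, so it has at most two zeros.

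This proves the claim. A point of $X_1$ above $y$ corresponds to a $\gamma_y$-orbit of at most two blocks. It is a branch point of $X_2\to X_1$ if $\gamma$ acts nontrivially on one of those blocks. So there are at least $(p-2)/2$ branch points.

Lemma 12(1) now gives
$$2g(X_2)-2\ge[N_1:N_2]\,p/840=[N:N_2]/840.$$
Since $Y$ has bounded degree, $\mu(X_2)\gg1$. ∎

### 4.3. Proof of Theorem A

Write $X_\Gamma=X_H$, and enlarge $Q_0$ so that $Q_0\ge420$. By Proposition 11, we may assume that $H$ contains $N_{\mathfrak m}$ for every generic $\mathfrak m\in\Sigma$ of norm greater than $Q_0$. Delete these ideals from $\Sigma$.

Suppose first that $\Sigma$ contains a polyhedral ideal of residue characteristic $p>Q_0+1$. Then $p$ divides some finite $s_i$. At any good ideal not above $p$, the order of $x_i$ in $\bar P$ is divisible by $p$. Such an ideal is generic of norm at least $p-1>Q_0$. Generic ideals above $p$ also have norm greater than $Q_0$. So every ideal remaining in $\Sigma$ is polyhedral and lies above $p$. Proposition 13 applies.

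Otherwise all ideals in $\Sigma$ have absolutely bounded norm, by Proposition 5. By Proposition 10(1), there is an absolute $d_0$ such that every $X_{H'}$ of degree at least $d_0$ has gonality at least $3$, and hence genus at least $2$. Moreover, the chief factors of $G$ have order at most an absolute constant $C_0$.

Multiply $H$ by the successive terms of a chief series of $G$. This gives a tower from $\mathbb P^1$ to $X_H$ whose steps have degree at most $C_0$. If $[G:H]\ge d_0$, some member has degree between $d_0$ and $C_0d_0$. That member has $\mu\ge2/(C_0d_0)$, so $X_H$ does too. ∎

## 5. The counterexamples and the corollary

### Proof of Theorem B(1)

For $(3,3,2p)$ we have $\Delta=\Delta^{(2)}$, $E=F=\mathbb Q(\lambda_{4p})$, $R=\mathbb Z_E$ and $\Lambda=\mathcal O$. The prime $p$ is totally ramified in $E$, and $\lambda_{4p}\in\mathfrak p$. By [CV, Lemma 5.4], the reduced discriminant of $\mathcal O$ is generated by
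$$\lambda_{2a}^2+\lambda_{2b}^2+\lambda_{2c}^2+\lambda_{2a}\lambda_{2b}\lambda_{2c}-4.\tag{7}$$
Here this equals $\lambda_{4p}^2+\lambda_{4p}-2\notin\mathfrak p$, so $\mathfrak p$ is good. The generators have orders $3,3,2$ modulo $\mathfrak p$. Thus $\bar P=A_4$ and $\mathfrak p$ is polyhedral.

By Proposition 5, $\Gamma(\mathfrak p)/\Gamma(\mathfrak p^2)=V\cong\mathbb F_p^3$. By Lemma 2(1), the image $v_1$ of $x_3^2$ in $V$ is nonzero. So $x_3$ has order $2p$ modulo $\mathfrak p^2$, and $\mathfrak p^2$ is admissible.

Under the Klein four-subgroup of $A_4$, the module $V$ is the sum of the three nontrivial characters. The vector $v_1$ is fixed by the involution $x_3$. Its $A_4$-orbit is therefore $\{\pm v_1,\pm v_2,\pm v_3\}$, for a basis $v_1,v_2,v_3$ of $V$.

The curve $X_{\Gamma(\mathfrak p)}$ is $\mathbb P^1$, with Klein's tetrahedral map
$$\varphi(y)=\frac{(y^4+2\sqrt{-3}\,y^2+1)^3}{12\sqrt{-3}\,y^2(y^4-1)^2}.$$
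The $V$-cover $X_{\Gamma(\mathfrak p^2)}\to X_{\Gamma(\mathfrak p)}$ is branched exactly at the six poles of $\varphi$. Its inertia generators are the six vectors $\pm v_i$.

Let $\Gamma\subset\Gamma(\mathfrak p)$ be the preimage of $\langle v_2,v_3\rangle$. Then $X_\Gamma\to X_{\Gamma(\mathfrak p)}$ is cyclic of degree $p$, branched only at the two fixed points of $x_3$. We may take these to be $0,\infty$, so the cover is $y=z^p$. Finally, $\Gamma$ contains $\Gamma(\mathfrak p^2)$ but not $\Gamma(\mathfrak p)$. ∎

### Proof of Theorem B(2)

Put $n=5^j$, and let $\mathfrak P\mid3$ be a prime of $F=\mathbb Q(\sqrt3,\lambda_{2n})$. It has uniformizer $\sqrt3$. The quantity (7) equals $\lambda_n+1\notin\mathfrak P$. So $\Delta$ maps to $\mathrm{PGL}_2(\mathbb Z_F/\mathfrak P^2)$, with kernel containing $\Gamma(3\mathbb Z_E)$.

Modulo $\mathfrak P$, the generators have orders $2,2,n$. The corresponding Galois cover is the dihedral cover $Y\cong\mathbb P^1$, of degree $2n$. Reduction modulo $\mathfrak P^2$ gives an elementary abelian $3$-cover of $Y$, branched only at the $n$ points above the second vertex. Since $Y$ has genus zero, its group $W$ is generated by the inertia elements
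$$\operatorname{Ad}(x_3)^iv\qquad(i\in\mathbb Z/n),$$
where $v$ is the image of $x_2^2$.

Since $g_2^2=\pm\sqrt3\,g_2-1$, the vector $v$ is a nonzero multiple of $g_2\bmod\mathfrak P$. This matrix is antidiagonal in an eigenbasis of $g_3$. So $v$ is annihilated by $\Phi_n(\operatorname{Ad}x_3)$, where $\Phi_n$ is the cyclotomic polynomial. As $3$ is a primitive root modulo $5^j$, this polynomial is irreducible over $\mathbb F_3$. Hence $W\cong\mathbb F_3[t]/(\Phi_n)$.

Linear functionals on $W$ therefore correspond to functions $\mathbb Z/n\to\mathbb F_3$ whose sum on each coset of the subgroup of order $5$ is zero. For large $n$, place the patterns $(1,-1)$ and $(1,1,1)$ on distinct cosets to obtain such a function with exactly $g+2$ nonzero values.

The resulting cyclic cubic cover of $Y$ has $g+2$ branch points, so it has genus $g$. Its degree over the original line is $6n$. ∎

### Proof of Corollary D

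There are finitely many Belyi covers of each degree. So part 1 follows from Theorem A and Theorem B(1).

For part 2, admissible primes are good and not polyhedral, so Theorem C bounds $d=[\Delta:\Gamma]$ in terms of $n$. Suppose that every $\mathfrak m\in\Sigma$ is generic of norm greater than $2d+1$. Then Theorem 6 and Lemma 9(1) show that $S_\Sigma$ acts trivially on $\Delta/\Gamma$, contrary to $\Gamma\not\supset\Delta^{(2)}$.

Hence some $\bar P_{\mathfrak m}$ has order bounded in terms of $n$. By admissibility it contains elements of orders $a,b,c$. This leaves finitely many triples, and each triangle group has finitely many subgroups of bounded index. ∎
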